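\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DKir}{\mathbf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\stirling}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}

\begin{document}

\title[Commutativity of big algebras in type $A$]{Commutativity of Big Algebras in Type $A$\\ via a Product Formula for Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B10; 17B35; 15A15}

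\begin{abstract}
We give a short, self-contained proof that big algebras in type $A$ are commutative. It covers every direct sum of finite-dimensional $\GL_n$-modules, including the coordinate ring of the matrix space $\Mat(n,r)$. We express the product of two generating functions of the big algebra through a single $n\times n$ determinant. Commutativity then follows from the fact that $AB$ and $BA$ have the same characteristic polynomial. We also recover Ngo's explicit formulas for the generators.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{big algebra} of a representation $V$ of a complex reductive group is an algebra of equivariant polynomial maps from the Lie algebra to $\End V$. Hausel \cite{Hausel} introduced it as a commutative model of $V$ and related it to the equivariant intersection cohomology of affine Schubert varieties. In type $A$, its generators are easy to write down, but it is not apparent that they commute. Hausel and Zveryk deduced this from the Feigin--Frenkel center. Ngo \cite{Ngo} later gave a proof based on a calculation in the Weyl algebra, Capelli identities and Bethe subalgebras of the Yangian.

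In this paper, we prove commutativity using only Taylor's formula and elementary properties of ordinary determinants. We begin with the definitions.

\subsection{Big algebras}
Let $Y=[y_{ij}]$ be the matrix of coordinates on $\gl_n$, and let $E_{ij}$ be the matrix units. We identify scalars with scalar matrices and define the invariants $c_0,\dots,c_n$ by
\[
\det(u+Y)=\sum_{k=0}^n u^{n-k}c_k(Y).
\]
Let $\widetilde\pi\colon\GL_n\to\GL(V)$ be a direct sum of finite-dimensional rational representations, with differential $\pi$. The \emph{Kirillov--Wei operator} \cite{Kirillov,Wei} acts on polynomial maps $F\colon\gl_n\to\End V$ by
\[
\DKir F=\sum_{i,j=1}^n\frac{\partial F}{\partial y_{ji}}\,\pi(E_{ij}).
\]
The big algebra $\mathscr B(V)$ is the algebra generated, under pointwise multiplication, by
\[
M_{p,q}=\DKir^q(c_{p+q}),\qquad p,q\ge0,\quad p+q\le n.
\]

\subsection{Main results}
Write $\mathcal P(n,r)=\C[\Mat(n,r)]$. The following statement contains the commutativity theorems of \cite[Theorems~1.1 and~7.1]{Ngo}.

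\begin{Theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
For any direct sum $V$ of finite-dimensional rational $\GL_n$-modules, $\mathscr B(V)$ is commutative. In particular, this holds for $V=\mathcal P(n,r)$ and for every polynomial irreducible representation.
\end{Theorem}

The proof has two steps. Let $\partial$ be the matrix of partial derivatives in the entries of $Y$. First, we show that the $M_{p,q}$ have the same span as the coefficients of
\[
T(s,u)=\widetilde\pi(1+s\partial)\det(u+Y).
\]
The reason is that $\partial^2=-(\tr\partial)\,\partial$ on the span of the minors of $Y$. This step also yields the explicit formulas of \cite[Corollary~3.14]{Ngo}.

Second, we compute $T(s,u)T(t,v)$. By the group law, this product depends linearly on the Taylor series of $\widetilde\pi(1+X)$. We may therefore replace that series by a scalar exponential $e^{\tr(BX)}$. The product becomes
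\[
\int_0^\infty e^{-w}\det(QP+wstB)\,dw,\qquad P=u+Y+sB,\quad Q=v+Y+tB.
\]
For $s\neq t$, the matrix $B$ is a linear combination of $P$, $Q$ and $1$. Completing the product shows that the integrand is unchanged when $QP$ is replaced by $PQ$.

\subsection{Related works and generalizations}
For fixed $Y$, the operators $M_{p,q}(Y)$ are, up to constants, the symmetrizations of the argument shifts of the $c_k$. In this form, their commutativity goes back to Tarasov \cite{Tarasov}. The resulting subalgebra of $U(\gl_n)$ can also be obtained from the Yangian \cite{NO} or from the Feigin--Frenkel center \cite{Rybnikov}. Molev and Yakimova \cite{MY,Yakimova} identified the symmetrized generators within the latter construction. Quasi-derivations give another approach \cite{IMS,Sharygin}, and Purbhoo \cite[Section~5]{Purbhoo} found a bijective proof of commutativity for the related Bethe subalgebra of the group algebra of the symmetric group.

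The closest antecedent of $T(s,u)$ is due to Alexandrov, Leurent, Tsuboi and Zabrodin \cite[Section~3]{ALTZ}. They write the Gaudin transfer matrices on tensor powers of $\C^n$ as matrix derivatives of characters, and obtain commutativity from the Yang--Baxter equation by a limiting procedure. Our argument proves it directly for the one-column transfer matrices (Remark~\ref{rem:gaudin}).

Our tools are also known. Using $1+X$ in place of $e^X$ as a chart on $\GL_n$ is the idea behind Olshanski's special symmetrization; see \cite[Section~14]{OO}. Lemma~\ref{lem:rankone} restates standard rules of the Grassmann calculus of determinants; compare \cite{CSS,Shafiei}. Lemma~\ref{lem:product} is a variant of the Gaussian average of a product of two characteristic polynomials; see \cite[Section~2.1.1]{Afanasiev} for calculations of this kind. The contribution of this paper is the argument of Section~\ref{subsec:proof}, which we have not found in the literature, together with the short change of generators in Proposition~\ref{prop:generators}. None of the cited results is used in the proofs.

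\subsection{Contents}
Section~\ref{sec:prelim} introduces the matrix $\partial$ and its basic relation. In Section~\ref{sec:gen}, we compare the two sets of generators. Section~\ref{sec:det} contains two determinant identities, from which we deduce commutativity in Section~\ref{sec:comm}.

\section{Notation and preliminaries}\label{sec:prelim}

The operators $M_{p,q}$ act on a direct sum summand by summand. We therefore assume in the proofs that $V$ is finite-dimensional.

\subsection{The matrix derivative}
Let $\partial$ be the $n\times n$ matrix with entries $\partial_{ij}=\partial/\partial y_{ji}$. These entries commute, so they can be substituted into any formal power series $f(X)$ in the entries of a matrix $X$. The operator $f(\partial)$ acts on polynomials in $Y$, since only finitely many of its terms contribute.

The operator $\tr(A\partial)$ is the derivative in the direction $A$. Thus, Taylor's formula reads
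\begin{equation}\label{eq:taylor}
e^{\tr(A\partial)}g(Y)=g(Y+A).
\end{equation}
Here the entries of $A$ may lie in any commutative $\C$-algebra, provided that they do not depend on $Y$. Put $\tau=\tr\partial$. Since $\tau\det(u+Y)=\frac{d}{du}\det(u+Y)$, we have
\begin{equation}\label{eq:tau}
\tau c_k=(n-k+1)c_{k-1},\qquad 1\le k\le n.
\end{equation}
Finally, with $\pi(\partial)=\sum_{i,j}\pi(E_{ij})\partial_{ij}$, the definition of $\DKir$ gives
\begin{equation}\label{eq:M}
M_{p,q}=\pi(\partial)^q c_{p+q}.
\end{equation}

\subsection{The Taylor series of a representation}
Let $R(X)=\sum_{q\ge0}R_q(X)$ be the Taylor series of $\widetilde\pi(1+X)$ at $X=0$, where $R_q$ is homogeneous of degree $q$ with coefficients in $\End V$. As $\widetilde\pi$ is a homomorphism with differential $\pi$, we have the identities of formal power series
\begin{align}
R(X)R(Z)&=R(X+Z+XZ),\label{eq:group}\\
R\bigl(e^X-1\bigr)&=e^{\pi(X)}.\label{eq:exp}
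\end{align}
We will use no other property of $V$.

\subsection{The span of minors}
Let $\mathcal M$ be the span of $\det Y$ and its partial derivatives of all orders. The $\partial_{ij}$ act on $\mathcal M$ as commuting nilpotent operators. By \eqref{eq:tau}, $\mathcal M$ contains every $c_k$.

\begin{Lemma}\label{lem:rankone}
Let $A$ be a complex $n\times n$ matrix and put $\theta=\tr(A\partial)$. Then, as operators on $\mathcal M$,
\begin{enumerate}
\item[$(i)$] $(A\partial)^k=(-\theta)^{k-1}A\partial$ entrywise, for all $k\ge1$;
\item[$(ii)$] $\det(1+A\partial)=\sum_{k\ge0}\theta^k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $i=k$, then $\partial_{ij}\partial_{kl}\det Y=0$. Otherwise, it is the determinant of $Y$ with columns $i$ and $k$ replaced by the basis vectors $e_j$ and $e_l$. In both cases it is skew-symmetric in $j$ and $l$. So $\partial_{ij}\partial_{kl}+\partial_{il}\partial_{kj}$ annihilates $\det Y$, and hence all of $\mathcal M$. It follows that on $\mathcal M$
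\[
(\partial A\partial)_{il}=\sum_{j,k}a_{jk}\partial_{ij}\partial_{kl}=-\sum_{j,k}a_{jk}\partial_{kj}\partial_{il}=-\theta\,\partial_{il},
\]
which gives (i) by induction. Taking traces in (i), we obtain
\[
\det(1+A\partial)=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\tr\bigl((A\partial)^k\bigr)=\exp\sum_{k\ge1}\frac{\theta^k}{k}=\sum_{k\ge0}\theta^k.\qedhere
\]
\end{proof}

\section{Generators of the big algebra}\label{sec:gen}

\subsection{A generating function}
Define $F_{p,q}=R_q(\partial)c_{p+q}$. Since $R_q(\partial)c_k=0$ for $q>k$, these elements are the coefficients of the polynomial
\begin{equation}\label{eq:T}
T(s,u)=R(s\partial)\det(u+Y)=\sum_{p+q\le n}s^qu^{n-p-q}F_{p,q}.
\end{equation}

\begin{Proposition}\label{prop:generators}
For $p+q\le n$, we have
\begin{equation}\label{eq:transition}
M_{p,q}=\sum_{\ell=0}^q(-1)^{q-\ell}\,\ell!\stirling{q}{\ell}\frac{(n-p-\ell)!}{(n-p-q)!}\,F_{p,\ell},
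\end{equation}
where $\stirling{q}{\ell}$ denotes a Stirling number of the second kind. Consequently, the elements $F_{p,q}$ generate $\mathscr B(V)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:rankone}\,(i) with $A=1$, on $\mathcal M$ we have $e^{s\partial}-1=h\partial$, where
\[
h=\sum_{k\ge1}\frac{s^k(-\tau)^{k-1}}{k!}.
\]
Hence, by \eqref{eq:exp},
\[
e^{s\pi(\partial)}=R(h\partial)=\sum_{\ell\ge0}h^\ell R_\ell(\partial)\qquad\text{on }\mathcal M.
\]
The expansion $(e^z-1)^\ell=\ell!\sum_q\stirling{q}{\ell}z^q/q!$ shows that the coefficient of $s^q/q!$ in $h^\ell$ is $\ell!\stirling{q}{\ell}(-\tau)^{q-\ell}$. Therefore,
\[
\pi(\partial)^q=\sum_{\ell=0}^q\ell!\stirling{q}{\ell}R_\ell(\partial)(-\tau)^{q-\ell}\qquad\text{on }\mathcal M.
\]
Apply this to $c_{p+q}$ and use \eqref{eq:tau} and \eqref{eq:M} to get \eqref{eq:transition}. The system \eqref{eq:transition} is triangular with diagonal entries $q!$, so the two families have the same span.
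\end{proof}

\subsection{The coordinate ring of the matrix space}
This subsection is not needed for commutativity. It identifies our $F_{p,q}$ with the operators of the same name in \cite{Ngo}.

Let $x=[x_{i\alpha}]$ be the matrix of coordinates on $\Mat(n,r)$, so that $g\in\GL_n$ acts on $\mathcal P(n,r)$ by $\varphi(x)\mapsto\varphi(g^tx)$. Let $\xi=[\xi_{i\alpha}]$ be a second $n\times r$ matrix of commuting variables. We write ${:}f(x,\xi){:}$ for the operator obtained by moving each $\xi_{i\alpha}$ to the right and replacing it with $\partial/\partial x_{i\alpha}$.

\begin{Corollary}
For $V=\mathcal P(n,r)$, we have $T(s,u)={:}\det(u+Y+s\xi x^t){:}$. Explicitly,
\begin{equation}\label{eq:normal}
F_{p,q}=\sum_{I_1\sqcup I_2=J_1\sqcup J_2}\sgn\binom{I_1\ I_2}{J_1\ J_2}\det Y_{I_1J_1}\sum_{S}{:}\det x_{J_2S}\det\xi_{I_2S}{:}\,.
\end{equation}
Here $I_1,J_1$ are $p$-subsets and $I_2,J_2$ are $q$-subsets of $\{1,\dots,n\}$, and $S$ is a $q$-subset of $\{1,\dots,r\}$. Each is listed in increasing order, and the sign is that of the permutation taking the sequence $I_1I_2$ to $J_1J_2$.
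\end{Corollary}

\begin{proof}
Taylor expansion of $\varphi(x+X^tx)$ gives $R(X)={:}e^{\tr(\xi x^tX)}{:}$, so the first claim follows from \eqref{eq:taylor}. Thus, $F_{p,q}$ is the coefficient of $s^q$ in ${:}c_{p+q}(Y+s\xi x^t){:}$. Write $c_{p+q}$ as the sum of the principal minors of order $p+q$. The Laplace expansion of the determinant of a sum and the Cauchy--Binet formula then give \eqref{eq:normal}.
\end{proof}

Formulas \eqref{eq:transition} and \eqref{eq:normal} are \cite[Corollary~3.14]{Ngo}, which is the normal form of \cite[Theorem~3.12]{Ngo} with like terms collected.

\section{Two determinant identities}\label{sec:det}

Let $Y'$ be a second matrix of variables, with matrix derivative $\partial'$. Throughout this section, $P$, $Q$ and $C$ are complex $n\times n$ matrices.

\begin{Lemma}\label{lem:product}
We have
\[
\Bigl(e^{\tr(C\partial\partial')}\det Y\det Y'\Bigr)\Big|_{Y=P,\ Y'=Q}=\int_0^\infty e^{-w}\det(QP+wC)\,dw.
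\]
\end{Lemma}

\begin{proof}
Both sides are polynomial in $Q$, so we may assume that $Q$ is invertible. Apply \eqref{eq:taylor} in the variable $Y'$ with $A=C\partial$, and set $Y'=Q$. What remains is the operator $\det(Q+C\partial)$, to be applied to $\det Y$. By Lemma~\ref{lem:rankone}\,(ii),
\[
\det(Q+C\partial)=\det Q\,\sum_{k\ge0}\bigl(\tr(Q^{-1}C\partial)\bigr)^k\qquad\text{on }\mathcal M.
\]
Since $\tr(Q^{-1}C\partial)$ is the derivative in the direction $Q^{-1}C$, the left-hand side of the lemma equals
\[
\det Q\,\sum_{k\ge0}\frac{d^k}{dw^k}\det\bigl(P+wQ^{-1}C\bigr)\Big|_{w=0}=\sum_{k\ge0}\frac{d^k}{dw^k}\det(QP+wC)\Big|_{w=0}.
\]
This is the stated integral, because $\int_0^\infty e^{-w}w^k\,dw=k!$.
\end{proof}

\begin{Lemma}\label{lem:swap}
If $C$ is a linear combination of $P$, $Q$ and $1$, then $\det(PQ+C)=\det(QP+C)$.
\end{Lemma}

\begin{proof}
Write $C=aP+bQ+c$. Then
\[
PQ+C=(P+b)(Q+a)+(c-ab),\qquad QP+C=(Q+a)(P+b)+(c-ab),
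\]
and the matrices $(P+b)(Q+a)$ and $(Q+a)(P+b)$ have the same characteristic polynomial.
\end{proof}

\section{Commutativity of big algebras}\label{sec:comm}

\begin{Theorem}\label{thm:main}
Let $V$ be a direct sum of finite-dimensional rational $\GL_n$-modules. Then
\[
T(s,u)T(t,v)=T(t,v)T(s,u)
\]
for all $s,t,u,v\in\C$, and the algebra $\mathscr B(V)$ is commutative.
\end{Theorem}

\subsection{The matrix space and irreducible representations}
The module $\mathcal P(n,r)$ is the direct sum of its homogeneous components, which are finite-dimensional. So the theorem has the following special cases.

\begin{Corollary}\label{cor:main}
The algebra $\mathscr B(\mathcal P(n,r))$ is commutative for all $n$ and $r$. So is the big algebra of every irreducible rational representation of $\GL_n$, polynomial or not.
\end{Corollary}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

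\begin{proof}
By \eqref{eq:T} and Proposition~\ref{prop:generators}, the second assertion follows from the first by comparing coefficients. We check the first at an arbitrary point $H\in\gl_n$. Both sides are polynomial in $s$ and $t$, so we may assume that $s\ne t$.

For a power series $G$ in the entries of $\partial$ and $\partial'$, write
\[
\langle G\rangle=\bigl(G\det Y\det Y'\bigr)\big|_{Y=u+H,\ Y'=v+H},
\]
and consider the matrices
\[
N=s\partial+t\partial'+st\,\partial\partial',\qquad N'=s\partial+t\partial'+st\,\partial'\partial.
\]
By \eqref{eq:T} and the group law \eqref{eq:group}, the values of the two products at $H$ are
\begin{align*}
T(s,u)T(t,v)&=\langle R(s\partial)R(t\partial')\rangle=\langle R(N)\rangle,\\
T(t,v)T(s,u)&=\langle R(t\partial')R(s\partial)\rangle=\langle R(N')\rangle.
\end{align*}
We claim that
\begin{equation}\label{eq:claim}
\langle f(N)\rangle=\langle f(N')\rangle
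\end{equation}
for every scalar power series $f(X)$. Applied to the matrix entries of $R(X)$, this proves the theorem.

Both sides of \eqref{eq:claim} are linear in $f$ and ignore the terms of $f$ of degree greater than $2n$. It is therefore enough to take $f(X)=e^{\tr(BX)}$ with $B\in\gl_n$ arbitrary. Indeed, both sides are then polynomials in the entries of $B$, and comparing their coefficients gives \eqref{eq:claim} for every monomial. Put
\[
P=u+H+sB,\qquad Q=v+H+tB,\qquad C=stB.
\]
We have
\[
e^{\tr(BN)}=e^{s\tr(B\partial)}\,e^{t\tr(B\partial')}\,e^{\tr(C\partial\partial')}.
\]
By \eqref{eq:taylor}, the first two factors move the point of evaluation from $(u+H,v+H)$ to $(P,Q)$. Lemma~\ref{lem:product} now gives the first of the formulas
\[
\bigl\langle e^{\tr(BN)}\bigr\rangle=\int_0^\infty e^{-w}\det(QP+wC)\,dw,\qquad
\bigl\langle e^{\tr(BN')}\bigr\rangle=\int_0^\infty e^{-w}\det(PQ+wC)\,dw.
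\]
The second follows in the same way, with the roles of $Y$ and $Y'$ exchanged. Finally,
\[
C=\frac{st}{s-t}\,(P-Q-u+v),
\]
so Lemma~\ref{lem:swap} applies to $wC$ for every $w$. The two integrands are equal, and \eqref{eq:claim} follows.
\end{proof}

\subsection{Two extensions}

\begin{Remark}
The same proof shows that the $M_{p,q}$ commute in $\C[\gl_n]\otimes U(\gl_n)$. Take for $\pi$ the inclusion $\gl_n\subset U(\gl_n)$ and define $R(X)=\exp\pi(\log(1+X))$. Then \eqref{eq:exp} holds by definition, and \eqref{eq:group} follows from the Campbell--Hausdorff formula. In \eqref{eq:claim}, one takes for $f$ the coordinates of $R(X)$ in a basis of $U(\gl_n)$.
\end{Remark}

\begin{Remark}\label{rem:gaudin}
Let $V_1,\dots,V_m$ be representations with Taylor series $R^{(1)},\dots,R^{(m)}$, and fix $z_1,\dots,z_m\in\C$. For a given $Y$, the operators
\[
\biggl(R^{(1)}\Bigl(\frac{\partial}{z-z_1}\Bigr)\otimes\dots\otimes R^{(m)}\Bigl(\frac{\partial}{z-z_m}\Bigr)\biggr)\det(u+Y)
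\]
commute for all $u$ and all $z\notin\{z_1,\dots,z_m\}$. To compare the parameters $(z,u)$ and $(z',v)$, we may assume by continuity that $z\ne z'$. Put $s_a=(z-z_a)^{-1}$ and $t_a=(z'-z_a)^{-1}$, and repeat the proof with $f(X_1,\dots,X_m)=\exp\sum_a\tr(B_aX_a)$. The same two integrals appear, with
\[
P=u+H+\sum_as_aB_a,\qquad Q=v+H+\sum_at_aB_a,\qquad C=\sum_as_at_aB_a=\frac{P-Q-u+v}{z'-z},
\]
and Lemma~\ref{lem:swap} applies again. When every $V_a$ is $\C^n$, the coefficients of the powers of $u$ are the one-column Gaudin transfer matrices of \cite[Section~3]{ALTZ}.
\end{Remark}

\end{document}
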